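# Mode coupling and the scaling limit of the coupled KP​Z-Burgers equation with many species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary correlations of the coupled KPZ-Burgers equation, the limit of multi-species zero-range processes whose species share one characteristic speed. For Gaussian random couplings, and more generally under a melonic condition, the two-point function converges to the solution of the mode-coupling equation of van Beijeren, Kutner and Spohn as the number of species grows. We prove that this solution has a scaling limit with dynamical exponent 3/2. The limit does not depend on the viscosity and is approached at a polynomial rate. A moment identity, combined with the tabulated values of the KPZ scaling function, shows that the two scaling functions differ.

*Keywords:* coupled KPZ, Burgers, multi-species, zero-range, mode coupling, scaling limit, universality class

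*Mathematics Subject Classification:* 60K35, 60H15, 82C22, 82C31

## 1. Introduction

This article concerns the long-time fluctuations of one-dimensional systems with several conserved densities that travel at the same speed. Bernardin, Funaki and Sethuraman [BFS] showed that weakly asymmetric multi-species zero-range processes in this regime converge to the coupled KPZ-Burgers equation

$$\partial_t\mathcal Y^i=\nu\Delta\mathcal Y^i+\sum_{j,l=1}^n\Gamma_{ijl}\nabla(\mathcal Y^j\mathcal Y^l)+\sqrt{2\nu}\,\nabla\dot{\mathcal W}^i,\qquad 1\le i\le n, \tag{1.1}$$

with a fully symmetric tensor $\Gamma$. They left open the universality class of this system.

For $n=1$ the answer is known. Correlations spread over distances $t^{2/3}$ [BQS], with the scaling function of Prähofer and Spohn [PS], [BCFV]. When the speeds are distinct, nonlinear fluctuating hydrodynamics predicts that the modes decouple [S]. For equal speeds, Roy, Dhar, Khanin, Kulkarni and Spohn [RDKKS] conjecture the same exponent, but find numerically that the scaling functions depend on $\Gamma$; see also [EK]. We know of no construction of a scaling limit with this exponent for a tensor that a rotation does not decouple. The resolvent method [LQSY] does not give matching exponents.

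The standard approximation in the subject is the mode-coupling equation of [vBKS],

$$\partial_tS(k,t)=-\nu k^2S(k,t)-k^2\int_0^tM(k,t-s)S(k,s)\,ds,\qquad M(k,t)=\int S(q,t)S(k-q,t)\,\frac{dq}{2\pi}, \tag{1.2}$$

with $S(k,0)=1$. Kraichnan [K] argued that such closures become exact for many randomly coupled fields, and the idea was applied to KPZ in [BC], [DMKB]. Self-similar solutions were computed numerically in [HF], [CM], under a scaling ansatz. To our knowledge, neither the exactness of (1.2) nor the ansatz has been proved. Rigorous closures are known for mean-field spin glasses [BDG] and for weakly coupled equations in two dimensions [CET].

We prove both statements. Theorem 3.1 derives (1.2) from (1.1) as $n\to\infty$. Theorem 3.2, the main result, shows that

$$S(k,t)=\mathsf s(|k|^{3/2}t)+O(|k|^\kappa)\qquad\text{uniformly in }t\ge0,$$

for a function $\mathsf s$ that does not depend on $\nu$. Every symmetric tensor arises from a zero-range process, so this identifies the long-time correlations of the systems in [BFS] in a many-species limit. The results have two restrictions. They concern the two-point function, and the limit $n\to\infty$ precedes the long-time limit. The problem for fixed $n\ge2$ remains open.

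Equation (1.2) has no small parameter at large scales, and we know of no comparison principle for it. The proof uses holomorphic dependence on the viscosity. Harnack's inequality relates the spectra of different modes and leads to sharp bounds. The Schwarz–Pick lemma shows that the linearized equation does not amplify perturbations, and a sign cancellation makes this strict. Holomorphic contraction goes back to [EH] and is used for Dyson equations in [HRS], [AEK]. The additional difficulty here is that the kernel is itself unknown and the estimate must hold on all scales.

Section 2 describes the model and Section 3 states the results. Section 4 proves them, using a stability estimate established in Section 5. Section 6 treats random couplings and zero-range processes, and Section 7 compares $\mathsf s$ with the KPZ scaling function.

### Notation

We write $\mathbb H=\{\operatorname{Re}z>0\}$, $\mathbb D$ for the unit disc, and $\mathrm i=\sqrt{-1}$. The relation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means that both $f\lesssim g$ and $g\lesssim f$.

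### 1.1. Summary of derivations

The following heuristics are not used in the proofs.

**1.1.1. Closure.** The nonlinearity splits a mode $k$ into modes $q$ and $k-q$. With many species, the two children rarely interact except by merging again, so they evolve independently. This gives the memory kernel $M$.

**1.1.2. The exponent.** If mode $q$ relaxes at rate $\Omega_q$, it adds about $\Omega_q^{-1}dq$ to the viscosity felt by slower modes. Hence $\Omega_k\approx k^3/\Omega_k$, and $\Omega_k\approx k^{3/2}$. For a proof one must exclude long-lived oscillations.

**1.1.3. Loss of the microscopic scale.** A change of viscosity reaches large scales through a chain of such steps. Its effect can persist only if all chains contribute with the same sign. But damping a mode lowers the viscosity that it produces, while two such steps raise it. Both routes connect distant scales, and they partly cancel.

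## 2. Model

### 2.1. Couplings and the melonic condition

We assume the trilinear condition, that $\Gamma_{ijl}$ is real and symmetric in its three indices. Then white noise is invariant for (1.1) [FH].

A *two-point graph* is a connected graph with trivalent vertices and two external half-edges. Loops and multiple edges are allowed. Let $I_G(\Gamma)$ be obtained by placing $\Gamma$ at each vertex, contracting along the edges, and tracing over the external indices. A *melon* is a pair of vertices joined by a double edge. A graph is *melonic* if it arises from the bare line by repeatedly inserting a melon into an edge. For a sequence $\Gamma=\Gamma^{(n)}$ we impose the following condition.

**(MEL)** For every two-point graph $G$ with $2m$ vertices, $n^{-1}I_G(\Gamma^{(n)})$ tends to $2^{-m}$ if $G$ is melonic, and to $0$ otherwise.

Gaussian tensors satisfy (MEL) in probability; see Proposition 6.1.

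### 2.2. Markov process

Let $\mathcal Y$ be the stationary energy solution of (1.1) on the torus of length $\ell\ge1$. It is unique in law and is the limit of its stationary spectral Galerkin approximations [GP]. With Fourier modes $\hat{\mathcal Y}^i_t(k)$ normalized to variance one, set

$$S^{\Gamma,\ell}(k,t)=\frac1n\sum_{i=1}^n\mathbb E\Big[\hat{\mathcal Y}^i_t(k)\,\overline{\hat{\mathcal Y}^i_0(k)}\Big],\qquad k\in\tfrac{2\pi}{\ell}\mathbb Z .$$

### 2.3. The mode-coupling equation

Let $G_k$ and $\hat M_k$ be the Laplace transforms in time of $S_k=S(k,\cdot)$ and $M(k,\cdot)$. Then (1.2) reads

$$G_k(z)=\frac1{z+k^2D_k(z)},\qquad D_k=\nu+\hat M_k . \tag{2.1}$$

We allow complex viscosities.

**Lemma 2.1.** *For $\nu\in\mathbb H$, equation (1.2) has a unique solution that belongs to $L^2(\mathbb R\times[0,T])$ for every $T$. Each $S_k$ is the characteristic function of a probability measure $\mu_k$. The functions $G_k$ and $D_k$ are holomorphic in $(\nu,z)\in\mathbb H^2$, and $\operatorname{Re}D_k\ge\operatorname{Re}\nu$.*

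*Proof.* Suppose that $\operatorname{Re}D_k\ge\operatorname{Re}\nu$ and that $D_k$ is bounded as $z\to+\infty$. Then $\operatorname{Re}G_k>0$ and $zG_k\to1$, so $S_k$ is a characteristic function by Herglotz's theorem. Moreover $\operatorname{Re}G_k\ge(\operatorname{Re}z+k^2\operatorname{Re}\nu)|G_k|^2$. Hence $k^2|G_k|\le1/\operatorname{Re}\nu$, and Plancherel's identity gives

$$\int_0^\infty e^{-2\lambda t}|S_k|^2dt\le\frac1{2(\lambda+k^2\operatorname{Re}\nu)}. \tag{2.2}$$

Products of characteristic functions are characteristic functions. So the associated $\hat M_k$ is finite and has nonnegative real part. The iteration of (2.1), started from $D=\nu$, therefore stays in this class.

Let $\|\cdot\|_\lambda$ be the norm of $L^2(\mathbb R\times[0,T],e^{-2\lambda t}dk\,dt)$. Two inputs $S,S'$ give outputs with $\tilde G-\tilde G'=-k^2\tilde G\tilde G'(\hat M-\hat M')$. By causality and Cauchy–Schwarz,

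$$\|\tilde S-\tilde S'\|_\lambda\le C\|\tilde S'\|_\lambda\int_0^Te^{-\lambda t}\sup_k|M-M'|\,dt\le C\|\tilde S'\|_\lambda\,\|S+S'\|_0\,\|S-S'\|_\lambda .$$

By (2.2), $\|\tilde S'\|_\lambda\lesssim\lambda^{-1/4}$ and $\|S+S'\|_0\le C_T$. For large $\lambda$ the iteration is a contraction, locally uniformly in $\nu$. This gives existence and holomorphy. The same estimate applies when $S'=\tilde S'$ is any other $L^2$ solution, and gives uniqueness. ∎

For real $\nu$, the solution is real and even in $k$. Uniqueness gives the scaling relation

$$S^\nu(k,t)=S^1(\nu^2k,\ t/\nu^3). \tag{2.3}$$

## 3. Results

### 3.1. The many-species limit

**Theorem 3.1.** *Let $\nu>0$ and assume (MEL). Let $\ell_n\to\infty$, and let $k_n\in\frac{2\pi}{\ell_n}\mathbb Z$ tend to $k$. Then $S^{\Gamma^{(n)},\ell_n}(k_n,t)\to S(k,t)$ locally uniformly in $t$, where $S$ solves (1.2).*

If (MEL) holds in probability, so does the conclusion, by passing to subsequences.

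### 3.2. The scaling limit

**Theorem 3.2.** *There are $\kappa>0$, $C<\infty$ and a function $\mathsf s$ such that, for all $\nu>0$, $k\in\mathbb R$ and $t\ge0$,*

$$\big|S(k,t)-\mathsf s(|k|^{3/2}t)\big|\le C(\nu^2|k|)^\kappa .$$

*Moreover:*

1. *$\mathsf s$ is the characteristic function of an even probability density comparable to $(1+|y|)^{-7/3}$.*
2. *$S_*(k,t)=\mathsf s(|k|^{3/2}t)$ solves (1.2) with $\nu=0$.*
3. *The diffusivity $\mathfrak D(t)=\nu+\int_0^tM(0,s)\,ds$ satisfies $t^{-1/3}\mathfrak D(t)\to\mathfrak D_*\in(0,\infty)$, where $\mathfrak D_*$ does not depend on $\nu$.*

Thus the many-species correlation function, at wave number $k/N$ and time $N^{3/2}t$, converges to $\mathsf s(|k|^{3/2}t)$.

## 4. Proofs

### 4.1. Proof of Theorem 3.1

By a diagonal argument, it suffices to treat the Galerkin approximations with arbitrary cutoffs $\Lambda_n\to\infty$. Fix $\lambda>0$.

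*Step 1: a moment problem.* On the Fock space of white noise, with one-particle states $(i,p)$, the generator is $-\nu\mathcal K+A_+-A_+^*$. Here $\mathcal K$ multiplies by the sum of the squared momenta. The operator $A_+$ splits a particle $(i,p)$ into $(j,q)$ and $(l,p-q)$ with amplitude $\mathrm ip\,\ell^{-1/2}\Gamma_{ijl}$. Put

$$B=(\lambda+\nu\mathcal K)^{-1/2}(A_+-A_+^*)(\lambda+\nu\mathcal K)^{-1/2}.$$

Apply Cauchy–Schwarz in $q$, using $\ell^{-1}\sum_q(\lambda+\nu q^2)^{-1}\le C$. This shows that $B$ has norm at most $C(\Gamma)(m+1)$ on $m$-particle vectors. By Nelson's analytic vector theorem, $B$ is essentially skew-adjoint on polynomials.

The resolvent of a one-particle vector has finite Dirichlet form and solves the resolvent equation weakly. Consequently

$$\int_0^\infty e^{-\lambda t}S^{\Gamma,\ell}(k_n,t)\,dt=\frac1{\lambda+\nu k_n^2}\int\frac{\sigma_n(dx)}{1-\mathrm ix}, \tag{4.1}$$

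where $\sigma_n$ is the spectral measure of $-\mathrm iB$ in the state $(i,k_n)$, averaged over $i$.

*Step 2: convergence of moments.* The odd moments of $\sigma_n$ vanish. The moment of order $2m$ is a finite sum over diagrams, that is, over sequences of $m$ splittings and $m$ mergings leading from one particle to one particle. A diagram defines a two-point graph $G$. It contributes $n^{-1}I_G(\Gamma)$ times a sum over the splitting momenta, and this sum does not involve $\Gamma$.

Use the bound of Step 1 for one species, with all amplitudes replaced by their moduli. The momentum sums then total at most $C^m(m!)^2$ in absolute value, and the terms with some splitting momentum $|q|\ge R$ contribute $O(R^{-1/2})$. Hence these Riemann sums converge to integrals.

By (MEL), the moments converge to the sums $\mathsf m_{2m}$ over melonic diagrams, weighted by $2^{-m}$. These satisfy Carleman's condition. So $\sigma_n$ converges weakly to the unique measure $\sigma$ with these moments.

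*Step 3: identification.* Multiply $M$ in (1.2) by $g^2$ and write the equation in mild form:

$$S_k=e^{-\nu k^2t}-g^2k^2\,e^{-\nu k^2\cdot}*M(k,\cdot)*S_k . \tag{4.2}$$

In the norm $\sup_{k,\,t\le T}(1+k^2t)^{1/2}|S|$, the last term is trilinear with norm at most $Cg^2T^{1/2}$. The Picard series therefore converges for $g^2t^{1/2}\le c$, and its $m$-th term is $O((Cg^2t^{1/2})^m)$. Since $|S|\le1$ at all times, the Laplace transform at $\lambda$ has the corresponding asymptotic expansion as $g\downarrow0$.

In a diagram, the two lines of a melon run from its earlier vertex to its later one. So a melon is a splitting followed by the merging of the two children. There are two ways to attach the children to the merging vertex, which cancels the weight $1/2$ from (MEL). Summing over time orderings makes the two branches evolve independently. The melonic diagrams are therefore exactly the terms of the Picard series of (4.2), and the expansion is

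$$(\lambda+\nu k^2)^{-1}\sum_m(-g^2)^m\mathsf m_{2m}.$$

With $s=1/g$, this Laplace transform equals $s\,G_k^{s\nu}(s\lambda)$. By Lemma 2.1, $s\mapsto G_k^{s\nu}(s\lambda)$ maps $\mathbb H$ holomorphically into itself. The Hamburger–Nevanlinna theorem [A, Theorem 3.2.1] says that such a function, with this expansion as $s\to+\infty$, equals $(\lambda+\nu k^2)^{-1}\int(s-\mathrm ix)^{-1}\sigma'(dx)$ for a measure $\sigma'$ with the given moments. Hence $\sigma'=\sigma$.

Taking $s=1$, we see that (4.1) converges to $G_k(\lambda)$ for every $\lambda>0$. All the correlation functions are characteristic functions, so they converge locally uniformly. ∎

### 4.2. A priori bounds

From now on $\nu=1$, unless indicated. The measures $\mu_k$, $k\ne0$, have even densities $\mu_k(\omega)=\pi^{-1}\operatorname{Re}G_k(\mathrm i\omega)$. We have

$$\pi\mu_k=k^2|G_k|^2\operatorname{Re}D_k\le\frac1{k^2\operatorname{Re}D_k},\qquad \operatorname{Re}D_k=1+\frac12\int\mu_q*\mu_{k-q}\,dq \tag{4.3}$$

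on the imaginary axis. Define

$$b_k=\int_0^\infty S_k^2\,dt=\pi\int\mu_k^2\,d\omega,\qquad r_k(\omega)=\min\{1,\ |\omega|+|k|^{3/2}\}.$$

Let $\Omega_k$ be the positive solution of $\Omega=k^2D_0(\Omega)$.

**Proposition 4.1.** *Uniformly in $k\ne0$ and $\omega\in\mathbb R$,*

$$\Omega_k\asymp|k|^{3/2}+k^2,\qquad \operatorname{Re}D_k(\mathrm i\omega)\asymp r_k(\omega)^{-1/3},\qquad|G_k(\mathrm i\omega)|\asymp\frac1{|\omega|+\Omega_k}.$$

*In particular $b_k\asymp1/\Omega_k$, and $\mu_k\asymp k^2r_k^{-1/3}|G_k|^2\lesssim\Omega_k(|\omega|+\Omega_k)^{-2}$.*

*Proof. Step 1: comparison of modes.* Take $k>0$. By (2.3), $f_k(y)=k^{3/2}\mu_k(k^{3/2}y)$ is the spectral density of mode $1$ at viscosity $\sqrt k$. The function $\nu\mapsto\operatorname{Re}G_1^\nu(z)$ is positive and harmonic on $\mathbb H$. Harnack's inequality gives

$$f_q(y)\ge h(q/p)\,f_p(y),\qquad h(x)=\min\{|x|,1/|x|\}^{1/2}. \tag{4.4}$$

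If we define the densities as lower limits of interior values, this holds for all $p,q,y$.

*Step 2: widths.* On the positive axis, $D_0(\lambda)$ is nonincreasing because $M(0,t)\ge0$, and $\lambda D_0(\lambda)$ is nondecreasing by Harnack's inequality. Therefore $\Omega_k/k^2$ is nonincreasing and $\Omega_k/k$ is nondecreasing.

Cauchy–Schwarz gives $|M(k,t)|\le M(0,t)$. Hence

$$\int\frac{\omega^2}{\lambda^2+\omega^2}\,\mu_k\,d\omega=1-\lambda G_k(\lambda)\le \frac{k^2D_0(\lambda)}{\lambda},$$

and so

$$\mu_k(|\omega|\ge\lambda)\le2\Omega_k/\lambda\qquad(\lambda\ge\Omega_k). \tag{4.5}$$

*Step 3: damping.* For $\omega>0$, let $P$ be the smallest number $\ge k$ with $16\,\Omega_P\ge\omega$. We claim that

$$R:=\int\mu_q*\mu_{k-q}(\omega)\,dq\gtrsim P/\Omega_P . \tag{4.6}$$

Measure momenta in units of $P$ and frequencies in units of $P^{3/2}$, and let $Y=\Omega_P/P^{3/2}$. In these units $k\le1$ and $\omega\le16Y$, and the claim is $R\gtrsim1/Y$.

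Put $\phi(q)=|q|^{3/2}y_1+|k-q|^{3/2}y_2$. By (4.4) and the area formula,

$$R\ge\int f_1(y_2)\int f_p(y_1)\sum_{q:\ \phi(q)=\omega}\frac{h(q/p)\,h(k-q)}{|\phi'(q)|}\,dy_1\,dy_2 ,$$

where $p>0$ may depend on $y_2$. It suffices to find, for a set of pairs $(y_1,y_2)$ of probability bounded below, one root whose term is $\gtrsim1/Y$.

*Case A: $f_1$ gives mass at least $1/2$ to $[-\omega/2,\omega/2]$.* By (4.5), this is always the case when $k<1$. Take $p=1$ and $y_1,y_2\in(0,\omega/2]$. There is a root $q\le-1/4$. At this root, $h(q)h(k-q)\gtrsim1/|q|$ and $|\phi'(q)|\le3\omega/(2|q|)$. Its term is $\gtrsim1/\omega\gtrsim1/Y$.

*Case B: otherwise.* Now $k=1$, and $y_2\in(\omega/2,8Y]$ has probability at least $1/8$. Let

$$q_0=1-(\omega/y_2)^{2/3}\in(-0.6,1),\qquad p=|q_0|.$$

Choose $y_1$ with the sign of $\omega-y_2$ and with $p^{1/2}|y_1|\le8Y$. By (4.5) and the monotonicity of $\Omega_k/k$, this has probability at least $3/8$ under $f_p$.

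There is a root $q$ between $0$ and $q_0$. The reciprocal of its term is at most a constant times

$$\frac{p^{1/2}|y_1|}{(1-q)^{1/2}}+\Big(\frac p{|q|}\Big)^{1/2}y_2 .$$

The first summand is $\lesssim Y$ if $q\le1/2$. If $q>1/2$, the root equation gives $q^{3/2}|y_1|\le(1-q)^{3/2}y_2$, and the same bound follows.

The second summand is $\lesssim Y$ if $|q|\ge p/2$. If $|q|<p/2$, then

$$|q|^{3/2}|y_1|=y_2\big|(1-q)^{3/2}-(1-q_0)^{3/2}\big|\gtrsim p\,y_2,$$

so the summand is $\lesssim p^{1/2}|y_1|\lesssim Y$. This proves (4.6).

*Step 4: closing the bounds.* By Step 2, $\Omega_P/P\lesssim(\Omega_k/k)(1+\omega/\Omega_k)^{1/2}$. Combining (4.3), (4.5) and (4.6), we obtain

$$b_k\le\int\frac{\mu_k}{k^2\operatorname{Re}D_k}\,d\omega\lesssim\frac{\Omega_k}{k^3}.$$

Also $b_k\le1/(2k^2)$ by (2.2). For every $Q>0$,

$$D_0(\lambda)\le1+\frac Q\lambda+\int_Q^\infty b_q\,dq .$$

Let $Y_k=\Omega_k/k^{3/2}=k^{1/2}D_0(\Omega_k)$. For $k\le1$ and $K\ge1$, the choice $\lambda=\Omega_k$, $Q=Kk$ gives

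$$Y_k\le C+\frac K{Y_k}+CK^{-1/2}\sup_{k\le q\le1}Y_q .$$

Fix $K$ with $CK^{-1/2}\le1/2$, and evaluate at a maximum point of $Y$ on $[k_0,1]$. This bounds $Y$ uniformly in $k_0$.

Conversely, (4.6) and the Poisson formula give $D_0(\Omega_k)\ge D_k(\Omega_k)\gtrsim k/\Omega_k$, so $Y_k\gtrsim1$. For $k\ge1$ we have $k^2\le\Omega_k\le k^2D_0(1)$. The estimate on $\Omega_k$ follows, and (4.6) becomes $\operatorname{Re}D_k\gtrsim r_k^{-1/3}$.

We now know that $b_k\lesssim|k|^{-3/2}$. Therefore

$$\int_0^\infty|M(k,t)|\,dt\le\int\sqrt{b_qb_{k-q}}\,dq\lesssim|k|^{-1/2},$$

and $k^2|D_k|\lesssim\Omega_k$. Together with the lower bound on $\operatorname{Re}D_k$, this gives the estimate on $|G_k|$. It also gives $\mu_k\lesssim\Omega_k(|\omega|+\Omega_k)^{-2}$, by (4.3).

Finally, let $\pi_q(\omega)=\Omega_q^{1/2}(|\omega|+\Omega_q)^{-3/2}$. These functions have bounded integrals, and $\pi_q\le(|\omega|+\Omega_q)^{-1}$. Hence $\pi_q*\pi_p\lesssim(|\omega|+\Omega_q+\Omega_p)^{-1}$. Integrating,

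$$\int r_q(0)^s\,(\pi_q*\pi_{k-q})(\omega)\,dq\lesssim r_k(\omega)^{s-1/3},\qquad|s|\le\tfrac1{10}. \tag{4.7}$$

Since $\mu_q\lesssim\pi_q$, the case $s=0$ gives the upper bound on $\operatorname{Re}D_k$. ∎

### 4.3. The stability estimate

Let $\mathcal X$ consist of the measurable families $\delta=(\delta_k)_{k\ne0}$, even in $k$, of bounded holomorphic functions on $\mathbb H$ that are real on the real axis and satisfy

$$|\delta|_{\mathcal X}=\sup_k\ \operatorname*{ess\,sup}_\omega\ r_k(\omega)^{1/3}|\delta_k(\mathrm i\omega)|<\infty .$$

A perturbation $\delta_q$ of $D_q$ changes $S_q$, to first order, by the function $\dot S_q$ with Laplace transform $-q^2G_q^2\delta_q$. The resulting change of $\hat M_k$ is

$$\mathcal L\delta_k(z)=\int\frac{dq}{2\pi}\int_0^\infty e^{-zt}\big(\dot S_qS_{k-q}+S_q\dot S_{k-q}\big)\,dt . \tag{4.8}$$

On the imaginary axis,

$$\mathcal L\delta_k(\mathrm i\omega)=-\frac1\pi\iint q^2(G_q^2\delta_q)(\mathrm i\omega')\,\mu_{k-q}(\omega-\omega')\,d\omega'\,dq . \tag{4.9}$$

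Proposition 4.1 gives $q^2|G_q^2\delta_q|\lesssim|\delta|_{\mathcal X}\,\mu_q$. So $\mathcal L$ is bounded on $\mathcal X$.

**Theorem 4.2.** *There is $C<\infty$ such that $|\delta|_{\mathcal X}\le C|\delta-\mathcal L\delta|_{\mathcal X}$ for all $\delta\in\mathcal X$.*

The proof is in Section 5.

### 4.4. Proof of Theorem 3.2

By (2.3), we may take $\nu=1$ and $0<k\le1$. Let $\delta=\partial_\nu D^\nu|_{\nu=1}$. The Schwarz–Pick lemma gives $|\delta_k|\le\operatorname{Re}D_k$, so $\delta\in\mathcal X$. Differentiating (2.1), we find $\delta=1+\mathcal L\delta$.

For $0<\gamma\le1/20$ and $0<\alpha<1$, introduce the weight

$$w_k(z)=\Big(\frac{z+|k|^{3/2}+\alpha}{z+|k|^{3/2}+1}\Big)^\gamma .$$

With $\varrho=r_q(\omega')/r_k(\omega)$, we have, uniformly in $\alpha$,

$$\Big|\frac{w_q(\mathrm i\omega')}{w_k(\mathrm i\omega)}-1\Big|\lesssim\gamma\,(\varrho^{1/10}+\varrho^{-1/10}).$$

Also $\mu_q(\omega')\,r_q(\omega')^s\lesssim r_q(0)^s\pi_q(\omega')$ for $|s|\le1/10$. By (4.9) and (4.7), the operator $w^{-1}\mathcal Lw-\mathcal L$ therefore has norm at most $C\gamma$ on $\mathcal X$.

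The family $\psi=\delta/w$ belongs to $\mathcal X$ and satisfies

$$\psi-\mathcal L\psi=w^{-1}+(w^{-1}\mathcal Lw-\mathcal L)\psi,\qquad|w^{-1}|_{\mathcal X}\le C .$$

For $\gamma$ small, Theorem 4.2 bounds $\psi$ uniformly in $\alpha$. Letting $\alpha\downarrow0$ gives $|\delta_k(\mathrm i\omega)|\lesssim r_k(\omega)^{\gamma-1/3}$. Consequently

$$\sup_t|\dot S_k(t)|\le\int k^2|G_k|^2|\delta_k|\,d\omega\lesssim\int\mu_k\,r_k^\gamma\,d\omega\lesssim k^{3\gamma/2}.$$

Put $\mathsf s_k(u)=S(k,k^{-3/2}u)$. By (2.3),

$$2k\,\partial_k\mathsf s_k(u)=\dot S_k(k^{-3/2}u). \tag{4.10}$$

Hence $\mathsf s_k$ converges uniformly to a function $\mathsf s$ as $k\downarrow0$, with error $O(k^{3\gamma/2})$. This is the main assertion.

The spectral densities of $\mathsf s_k$ satisfy

$$f_k(y)\asymp\big(k^{1/2}+(1+|y|)^{-1/3}\big)(1+|y|)^{-2},$$

which gives (1).

For $\nu\downarrow0$ we have $S^\nu\to S_*$ pointwise and boundedly. In addition, $\int_0^\infty S^\nu(q,t)^2dt\lesssim|q|^{-3/2}$ uniformly in $\nu$. So the convergence holds in $L^2(\mathbb R\times[0,T])$, and we may pass to the limit in the integrated form of (1.2). This gives (2). By scaling, it also gives (3), with $\mathfrak D_*=(2\pi)^{-1}\int_0^1\int S_*^2\,dq\,dt$. ∎

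## 5. Proof of Theorem 4.2: the stability estimate

### 5.1. Admissible perturbations

Let $F$ be holomorphic on $\mathbb H$, with $\operatorname{Re}F\ge0$. We call $\tau$ *admissible for $F$* if there is a holomorphic function $F(z,\zeta)$ on $\mathbb H\times\mathbb D$, with nonnegative real part, such that $F(z,0)=F(z)$ and $\partial_\zeta F(z,0)=\tau(z)$. We need three facts.

**(A1)** If $\tau$ is admissible, then $|\tau|\le2\operatorname{Re}F$, by Schwarz–Pick. Conversely, if $F$ and $\tau$ are bounded and $|\tau|\le\operatorname{Re}F$ on the imaginary axis, then $\tau$ is admissible, using $F+\zeta\tau$.

**(A2)** The admissible pairs $(F,\tau)$ form a convex cone, which is closed under locally uniform convergence by Montel's theorem. So they can be added and integrated. One may also multiply $\tau$ by any number in $[-1,1]$, or add to $F$ a function with nonnegative real part.

**(A3)** Suppose that $\delta_q,\delta_p$ are admissible for $D_q,D_p$. Then the Laplace transform of $\dot S_qS_p+S_q\dot S_p$ is admissible for that of $S_qS_p$.

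To see (A3), note that Schwarz–Pick keeps $D_q(z,\zeta)$ bounded as $z\to+\infty$, for each $\zeta$. As in Lemma 2.1, it defines a characteristic function $S_q(t,\zeta)$. This depends holomorphically on $\zeta$ in $L^2(e^{-\lambda t}dt)$. The product $S_q(t,\zeta)S_p(t,\zeta)$ is again a characteristic function, so its Laplace transform has nonnegative real part.

Let $\|\delta\|$ be the least $a$ such that $\delta_k/a$ is admissible for $D_k$ for every $k$. By (A1) and Proposition 4.1, this norm is equivalent to $|\cdot|_{\mathcal X}$.

For a set $E\subset\mathbb R$, write $\hat M_k^E$ and $\mathcal L^E\delta_k$ for the contributions of $q\in E$ to $\hat M_k$ and to (4.8). If $\|\delta\|\le1$, then $\mathcal L^E\delta_k$ is admissible for $\hat M^E_k$. In particular,

$$\|\mathcal L\delta\|\le\|\delta\| . \tag{5.1}$$

Set $\dot b_q=2\int_0^\infty S_q\dot S_q\,dt$. By Plancherel's identity,

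$$\dot b_q=-\frac{q^2}\pi\int(|G_q|^2G_q\,\delta_q)(\mathrm i\omega)\,d\omega . \tag{5.2}$$

By (A3) and (A1), $|\dot b_q|\le2b_q$ whenever $\delta_q$ is admissible for $D_q$. Finally, put

$$\beta(E)=\int_Eb_q\,\frac{dq}{2\pi},\qquad\dot\beta(E)=\int_E\dot b_q\,\frac{dq}{2\pi}.$$

### 5.2. Fast modes act as a viscosity

**Lemma 5.1.** *Let $0<Q\le1$, $E=[Q,2Q]$, $|k|\le Q/2$ and $\|\delta\|\le1$. Then $\beta(E)\asymp Q^{-1/2}$ and $|\hat M^E_k|+|\mathcal L^E\delta_k|\lesssim Q^{-1/2}$. Moreover,*

$$|\hat M^E_k(\mathrm i\omega)-\beta(E)|+|\mathcal L^E\delta_k(\mathrm i\omega)-\dot\beta(E)|\le Q^{-1/2}\,\varepsilon\Big(\frac{|\omega|+|k|^{3/2}}{Q^{3/2}}\Big),$$

*where $\varepsilon$ is a fixed function with $\varepsilon(x)\to0$ as $x\to0$.*

*Proof.* The first assertions follow from $\|\dot S_q\|_2^2\lesssim b_q\asymp q^{-3/2}$.

Recall that $\mathsf s_q(u)=S(q,q^{-3/2}u)$. Equation (4.10) and the bound $|\partial_\nu G|\le|G|$ give

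$$\|\mathsf s_q\|_2+q\|\partial_q\mathsf s_q\|_2\le C\qquad(q>0). \tag{5.3}$$

We show that $\{\mathsf s_q:0<q\le4\}$ is precompact in $L^2(0,\infty)$. The family is bounded and, by (4.5), equicontinuous. It remains to control large times.

By (5.3), the supremum of $|\mathsf s_q|$ over a dyadic range of $q$ has bounded $L^2$ norm. Changing variables and summing over dyadic ranges,

$$\int_{|q|\ge p}S(q,t)^2dq\lesssim p^{-1/2}t^{-1}\qquad(p>0).$$

Taking $p=t^{-2/3}$ gives $M(0,t)\lesssim t^{-2/3}$. In the integral defining $M(q,t)$, one of the two momenta has modulus at least $q/2$. Cauchy–Schwarz then yields $|M(q,t)|\lesssim q^{-1/4}t^{-5/6}$.

Use $q^{3/2}$ as the unit of frequency. For $0<x\le1$, the last bound shows that translating $q^2\hat M_q(\mathrm i\,\cdot)$ by $x$ changes it by $O(x^{1/3})$ in $L^2$. In these units $G_q$ is bounded in $L^2\cap L^\infty$, so by (2.1) the same estimate holds for $G_q$. Thus

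$$\int_0^\infty|e^{\mathrm ixu}-1|^2\,\mathsf s_q(u)^2du\lesssim x^{2/3}.$$

Averaging over $x\in[0,2/U]$ gives $\int_U^\infty\mathsf s_q^2\lesssim U^{-2/3}$, which proves precompactness.

Dilation of time and multiplication by $e^{-\mathrm i\omega t}$ are strongly continuous in $L^2$, hence uniformly continuous on this family. Together with (5.3), this gives

$$\|e^{-\mathrm i\omega t}S_{q\pm k}-S_q\|_2=o(Q^{-3/4})$$

as $(|\omega|+|k|^{3/2})/Q^{3/2}\to0$, uniformly for $q\in[Q/2,3Q]$.

Apply Cauchy–Schwarz in the definition of $\hat M^E_k$ and in (4.8). In the second term of (4.8), first change variables from $q$ to $q-k$. This shifts $E$ at a cost $O(|k|Q^{-3/2})$. The lemma follows. ∎

### 5.3. Strict contraction

Suppose that $\|\delta\|=1$ and $\|\delta-\mathcal L\delta\|\le\eta$. We show that $\eta$ is bounded below.

*Step 1: two shells cannot both be extremal.* We claim that there are $J\ge4$ and $\epsilon>0$ such that, for $\eta$ small and $JQ\le1$,

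$$|\dot\beta(E)|\le2(1-\epsilon)\beta(E),\qquad E=[Q,2Q]\cup E',\quad E'=[JQ,2JQ]. \tag{5.4}$$

Replacing $\delta$ by $-\delta$, it suffices to bound $\dot\beta(E)$ from above.

If $\dot\beta(E')\le\beta(E')$, then $\dot\beta(E)\le2\beta(E)-\beta(E')$. This suffices, because $\beta(E')\asymp J^{-1/2}\beta(E)$.

Suppose instead that $\dot\beta(E')>\beta(E')$. For $q\in[Q,2Q]$, write

$$\delta_q=(\mathcal L-\mathcal L^{E'})\delta_q+\mathcal L^{E'}\delta_q+(\delta-\mathcal L\delta)_q$$

and insert the three terms in (5.2). The first is admissible for $D_q$, so it contributes at most $2b_q$. The third contributes at most $2\eta b_q$.

For the second term, note that a constant $a>0$ contributes

$$-\frac{aq^2}\pi\int|G_q|^2\operatorname{Re}G_q\,d\omega\le-c\,a/q .$$

By Lemma 5.1 and the bound on $|G_q|$, replacing $\mathcal L^{E'}\delta_q$ by the constant $\dot\beta(E')$ changes its contribution by $o(J^{-1/2})\,b_q$ as $J\to\infty$. For $J$ large, we obtain

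$$\dot b_q\le(2-cJ^{-1/2}+2\eta)\,b_q\qquad(Q\le q\le2Q).$$

Fix such a $J$ and integrate over $q$. This proves (5.4). From now on, constants may depend on $J$.

*Step 2: an almost extremal perturbation.* We will choose $\theta>0$ small and then $K$ large. For $0<k\le1/(KJ)$, let $Q=Kk$ and let $E$ be as in (5.4). Write

$$F=\hat M_k^E,\qquad\beta=\beta(E)\asymp(Kk)^{-1/2},\qquad\xi=z/Q^{3/2}.$$

All estimates below are on the imaginary axis. Proposition 4.1 gives $\mu_q(\omega)\gtrsim q^2(|\omega|+q^{3/2})^{-7/3}$ for $q\in[Q,2Q]$. Convolving with $\mu_{k-q}$ and using (4.5), we get

$$\operatorname{Re}F\gtrsim\beta\,(1+|\xi|)^{-3}. \tag{5.5}$$

Let $v=(F-\beta)/(F+\beta)$. Since $|F|\lesssim\beta$, (5.5) implies $1-|v|\gtrsim(1+|\xi|)^{-3}$. By Lemma 5.1 there is $\xi_0=\xi_0(\theta)\in(0,1)$ such that, for all large $K$,

$$|v|\le\theta,\qquad|\mathcal L^E\delta_k-\dot\beta(E)|\le\theta\beta\qquad\text{when }|\xi|\le\xi_0 .$$

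We can therefore choose $a=a(\theta)\le\xi_0$ so that $\chi=(1-\theta)(1+\xi/a)^{-3}$ satisfies $|\chi|\le1-|v|$. The family

$$\beta\,\frac{1+v+\zeta\chi}{1-v-\zeta\chi},\qquad\zeta\in\mathbb D,$$

has nonnegative real part and equals $F$ at $\zeta=0$. Hence $\tau=2\beta\chi/(1-v)^2$ is admissible for $F$. It satisfies $|\tau|\lesssim\beta$ everywhere, and $\tau=2\beta(1+O(\theta))$ for $|\xi|\le\theta a$.

*Step 3: using the slack.* Let $x=\dot\beta(E)/(2\beta)$, so that $|x|\le1-\epsilon$. Let $c_1=c_0K^{-1/2}$, where $c_0>0$ is small and independent of $\theta$ and $K$. Define

$$\delta'_k=(\mathcal L-\mathcal L^E)\delta_k+x\tau+c_1(1+\xi)^{-3}\mathcal L\delta_k .$$

The first term is admissible for $\hat M_k-F$, and the second for $(1-\epsilon)F$. The third is admissible for $\epsilon F$, by (A1), (5.5) and $|\mathcal L\delta_k|\lesssim k^{-1/2}$. So $\delta'_k$ is admissible for $D_k$.

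For $k>1/(KJ)$, put $\delta'_k=(1+c_1)\mathcal L\delta_k$. Here $|\mathcal L\delta_k|\lesssim K^{1/2}$, so $c_1\mathcal L\delta_k$ is admissible for the constant $1$. Thus $\delta'_k$ is again admissible for $D_k=1+\hat M_k$. Extending evenly in $k$, we have $\|\delta'\|\le1$.

The error $e=(1+c_1)\mathcal L\delta-\delta'$ vanishes for $|k|>1/(KJ)$. For smaller $k>0$ it equals

$$e_k=(\mathcal L^E\delta_k-x\tau)+c_1\big(1-(1+\xi)^{-3}\big)\mathcal L\delta_k .$$

With $T=\theta aK^{3/2}$, Step 2 gives

$$|e_k(\mathrm i\omega)|\lesssim(Kk)^{-1/2}\big(\theta+\mathbf 1_{\{|\omega|\ge Tk^{3/2}\}}\big).$$

The error is not small at high frequencies, but those frequencies carry little weight in the next application of $\mathcal L$. Indeed,

$$q^2|G_q^2e_q|\lesssim K^{-1/2}(\theta+T^{-1/2})\,\pi_q ,$$

so (4.9) and (4.7) imply $\|\mathcal Le\|\le CK^{-1/2}(\theta+T^{-1/2})$.

Choose $\theta$ small and then $K$ large, so that $\|\mathcal Le\|\le c_1/2$. By (5.1),

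$$(1+c_1)\|\mathcal L^2\delta\|\le\|\mathcal L\delta'\|+\|\mathcal Le\|\le1+c_1/2 .$$

On the other hand, (5.1) also gives $\|\mathcal L^2\delta\|\ge1-2\eta$. So either $\eta$ exceeds the threshold of Step 1, or $\eta\ge c_1/(4+4c_1)$. This proves Theorem 4.2. ∎

## 6. Random couplings and zero-range processes

### 6.1. Gaussian couplings

The next statement is the melonic dominance of random tensors [BGRR], [G]. We include a proof for the symmetric case.

**Proposition 6.1.** *Let $\Gamma$ be centered Gaussian with covariance*

$$\mathbb E\,\Gamma_{i_1i_2i_3}\Gamma_{j_1j_2j_3}=\frac1{2n^2}\sum_{\sigma\in\mathfrak S_3}\prod_{a=1}^3\delta_{i_aj_{\sigma(a)}}.$$

*Then (MEL) holds in $L^2$.*

*Proof.* Join the external half-edges of $G$ into a root edge. By Wick's formula, $\mathbb EI_G$ is a sum over pairings of the vertices, together with matchings of the half-edges in each pair. Each term equals $(2n^2)^{-m}n^{\mathsf F}$, where $\mathsf F$ counts the cycles that alternate between edges and matchings.

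These cycles use $3m$ edges in total. If $\mathsf F\ge2m+1$, at least $m+2$ of them use only one edge. For $m\ge2$, connectedness allows at most two such cycles at each pair. So at least two pairs are melons carrying two short cycles, and one of these melons does not have the root in its double edge. Deleting it reduces $m$ by one and $\mathsf F$ by two.

For $m=1$ we have $\mathsf F\le3$, with equality only for the melon with its identity matching. By induction, $\mathsf F\le2m+1$, and equality requires $G$ to be melonic.

For melonic $G$, pairing the inserted melons attains equality. It is the only choice that does: by the same induction, deleting a different melon when necessary, every optimal choice pairs each melon whose double edge avoids the root. This gives the required limit of $n^{-1}\mathbb EI_G$.

The bound on $\mathsf F$ used only that edges and pairings together form a connected structure. So it also applies to pairings that connect two copies of $G$. These give $\operatorname{Var}I_G=O(n)$. ∎

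### 6.2. Realization by zero-range processes

**Proposition 6.2.** *Every symmetric tensor $\Gamma$ arises in the limit theorem of [BFS], from a zero-range process satisfying their assumptions and their Frame condition.*

*Proof.* Let $\mathsf P$ be the product of $n$ Poisson laws of mean one. Monomials of degree at most three are linearly independent on $\{0,1,2,3\}^n$. So there is a function $p$, supported on this set, which is $\mathsf P$-orthogonal to polynomials of degree at most two and satisfies $E_{\mathsf P}[p\,k^ik^jk^l]=-\Gamma_{ijl}$. For small $\epsilon>0$, take the rates

$$g_i(\mathbf k)=k^i\,\frac{1+\epsilon p(\mathbf k-\mathbf e_i)}{1+\epsilon p(\mathbf k)} .$$

They satisfy the conditions (ND), (LG), (INV), (ORI) and (LB) of [BFS].

At fugacity $(1,\dots,1)$, the one-site law is $(1+\epsilon p)\mathsf P$. It has mean $(1,\dots,1)$ and identity covariance, so the Frame condition holds. Its third cumulants are $\kappa_{ijl}=\delta_{ij}\delta_{il}-\epsilon\Gamma_{ijl}$.

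The averaged rate $\tilde g_i$ is the $i$-th fugacity. Differentiating twice in the densities gives

$$\partial_j\partial_l\tilde g_i=\delta_{ij}\delta_{il}-\kappa_{ijl}=\epsilon\Gamma_{ijl}.$$

With asymmetry parameter $c=1/\epsilon$, the limit equation of [BFS] is (1.1) with $\nu=1/2$. ∎

A torus of length $\ell$ reduces to the unit torus on replacing $\Gamma$ by $\sqrt\ell\,\Gamma$. Theorems 3.1 and 3.2 therefore describe these particle systems when the limits are taken in this order: weak asymmetry, then many species and large volume, then long time.

## 7. Comparison with the KPZ scaling function

In this section $\Gamma_{\!E}$ denotes Euler's Gamma function.

**Proposition 7.1.** *Suppose that $S_*(\cdot,t)$ is the Fourier transform of $t^{-2/3}g(x/t^{2/3})$, where $g$ is an even, unimodal probability density with finite fourth moment. Then the kurtosis of $g$ is at most*

$$\frac{6\,\Gamma_{\!E}(7/3)^2}{\Gamma_{\!E}(11/3)}+\frac35<2.73 .$$

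*Proof.* Let $\sigma^2$ be the variance of $g$ and $\mathsf k$ its kurtosis. Put

$$\mathsf r=\frac{\int x^2g^2}{\sigma^2\int g^2}.$$

Since $g$ decreases in $|x|$, Chebyshev's association inequality gives $\mathsf r\le1$.

In real space, the memory kernel is the square of the correlation function. Expand $G_k=1/(z+k^2\hat M_k)$ in $k$. The order $k^2$ gives $\int g^2=\frac29\sigma^2$. The order $k^4$ then gives

$$\frac{\mathsf k}{24}\,\Gamma_{\!E}(11/3)=\frac14\,\Gamma_{\!E}(7/3)^2+\frac{\mathsf r}9\,\Gamma_{\!E}(5/3).$$

Since $\Gamma_{\!E}(11/3)=\frac{40}9\Gamma_{\!E}(5/3)$, the bound follows. ∎

According to the numerical evaluation in [PS], the KPZ scaling function is even and unimodal, with kurtosis about $2.81$. Granting those values, $\mathsf s$ does not correspond to any rescaling of the KPZ function. It also does not correspond to any finite mixture of rescalings, since mixing preserves unimodality and cannot lower the kurtosis. Such mixtures are what one obtains from systems that decouple into independent KPZ equations. The many-species limit thus has the KPZ exponent but a different scaling function.
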